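\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{An elementary proof of the asimulation characterization of
intuitionistic propositional formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} A short proof is given of Olkhovikov's theorem that the
first-order formulas invariant with respect to asimulations are, up to
equivalence, the standard translations of intuitionistic propositional
formulas. One auxiliary model is written down, and a symmetry of this
model is used in an induction on formulas. No compactness, saturation,
unravelling or result of modal logic is needed. The same proof bounds the
depth of the intuitionistic formula and applies to finite models. The
versions of the theorem for $k$-asimulations and for intuitionistic models
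are also proved, the latter by a separate elementary argument.
\end{quote}

\begin{quote}
{\bf Keywords.} intuitionistic logic, asimulation, Van Benthem's theorem,
locality, finite models.
\end{quote}

By Van Benthem's theorem, modal logic is the bisimulation-invariant
fragment of first-order logic. Olkhovikov \cite{O12} proved the
corresponding statement for intuitionistic propositional logic (Theorem
\ref{T:main} below), with asimulations in place of bisimulations. His proof
uses Van Benthem's theorem itself, ultrafilter extensions, modal saturation
and two applications of compactness. The more direct treatment in
\cite{O15} rests on $\omega$-saturated models, as does the recent theorem
for intuitionistic modal logic in \cite{GMS}. For intuitionistic models, a
related characterization by bisimulation and persistence goes back to
\cite{NNIL}; see also \cite{Ru}.

The work closest to ours in method is the elementary proof in \cite{Ot} of
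Van Benthem's theorem, which simplifies \cite{Ro}. It first shows that an
invariant formula is local, by a game on disjoint unions of many copies of
a model and of a truncation of it. It then uses tree unravellings to pass
from locality to bounded modal depth. We replace both steps by a single
model, built from pairs of points of the two models to be compared.
Exchanging the members of each pair is a symmetry of all but the top level
of this model, so neither padding with copies nor trees are required. The
asymmetry of asimulations affects only its two bottom points.

Several ingredients are borrowed. Lemmas \ref{L:step}--\ref{L:normal} are
standard, and their arguments occur in \cite{O12}. Making a model out of
the pairs in a bisimulation is a familiar device; for bounded bisimulations
compare \cite{Vi}. Statement \eqref{E:gap} below is an instance of the
locality of first-order logic \cite{Ga}, which we prove on the spot. Its
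halving of distances and the bound $2^q-1$ are as in \cite{Ot}, and
exchanging two isomorphic neighbourhoods up to a chosen level is an idea
used in \cite{AMSS}. Our contribution is the particular model, which
reduces the theorem to that short induction.

Section \ref{S:Prel} fixes the notation. Section \ref{S:Bound} contains the
construction. In section \ref{S:Main} we read off the main theorem and then
turn to its two variants. Section \ref{S:Con} closes with some remarks and
a question.

\section{Preliminaries}\label{S:Prel}

Formulas are first-order formulas with identity over a binary letter $R$
and unary letters $P_1,P_2,\ldots$. The vocabulary $\Sigma_\varphi$
consists of $R$ and the unary letters occurring in $\varphi$, and
$r(\varphi)$ is the quantifier depth of $\varphi$. The letters $i,j$ stand
for intuitionistic propositional formulas. Their standard translation $ST$
commutes with $\wedge$ and $\vee$, and
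\begin{align*}
&ST(p_l,x)=P_l(x),\qquad ST(\bot,x)=(x\neq x),\\
&ST(i\to j,x)=\forall y(R(x,y)\to(ST(i,y)\to ST(j,y))).
\end{align*}
The empty disjunction is $\bot$, and the empty conjunction is
$\top=(\bot\to\bot)$.

Models are arbitrary first-order models, and $D(M)$ is the domain of $M$.
Models considered together are taken to be disjoint, passing to isomorphic
copies if necessary. A point thus determines its model, and we simply write
$u\models\varphi$ and $uRv$. In the latter case $v$ is a \emph{successor}
of $u$. We write $u\Vdash i$ for $u\models ST(i,x)$. So $u\nVdash i\to j$
iff some successor of $u$ forces $i$ and does not force $j$.

\begin{definition}\label{D:asim}
Let $M,N$ be models of the same vocabulary, $a\in D(M)$ and $b\in D(N)$. An
asimulation from $(M,a)$ to $(N,b)$ is a relation
$A\subseteq(D(M)\times D(N))\cup(D(N)\times D(M))$ such that $aAb$ and,
whenever $uAv$,
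\begin{align}
&\text{every unary predicate true of $u$ is true of $v$;}\label{E:atom}\\
&\text{if $vRv'$, then there is $u'$ with $uRu'$, $u'Av'$ and $v'Au'$.}
\label{E:back}
\end{align}
A formula $\varphi(x)$ is invariant with respect to asimulations iff
$a\models\varphi$ implies $b\models\varphi$ whenever such an asimulation
exists and the vocabulary includes $\Sigma_\varphi$.
\end{definition}

From now on we fix a formula $\varphi(x)$ and put $q=r(\varphi)$. Define
finite sets of intuitionistic formulas by
\[
F_0=\{\,p_l\mid P_l\in\Sigma_\varphi\,\},\qquad
F_{k+1}=F_k\cup\{\,\textstyle\bigwedge X\to\bigvee Y\mid X,Y\subseteq F_k\,\}.
\]
For a point $u$ of a $\Sigma_\varphi$-model let
$t_k(u)=\{\,i\in F_k\mid u\Vdash i\,\}$. Write $u\leq_k v$ for
$t_k(u)\subseteq t_k(v)$, and $u\equiv_k v$ for $t_k(u)=t_k(v)$. Each of
these statements remains true when $k$ is decreased.

\section{A bounded version of the main result}\label{S:Bound}

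The construction needs just one property of these relations.

\begin{lemma}\label{L:step}
If $u\leq_{k+1}v$ and $vRv'$, then there is $u'$ with $uRu'$ and
$u'\equiv_k v'$.
\end{lemma}
\begin{proof}
The formula $\bigwedge t_k(v')\to\bigvee(F_k\setminus t_k(v'))$ belongs to
$F_{k+1}$ and fails at $v$. So it fails at $u$, and a successor $u'$
witnessing this has $t_k(u')=t_k(v')$.
\end{proof}

\begin{theorem}\label{T:bound}
Let $\varphi(x)$ be invariant with respect to asimulations, and put
$n=2^q-1$. Let $a,b$ be points of $\Sigma_\varphi$-models $M,N$. If
$a\leq_n b$ and $a\models\varphi$, then $b\models\varphi$.
\end{theorem}
\begin{proof}
We define a model $W$ with points $a^*,b^*$ such that
\[
a\models\varphi\ \Rightarrow\ a^*\models\varphi\ \Rightarrow\
b^*\models\varphi\ \Rightarrow\ b\models\varphi .
\]

\emph{The model.} With $u,v$ ranging over $D(M)\cup D(N)$, the points of
$W$ are:
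\begin{align*}
&\text{on level $0$,}&&a^*=(0,a,b)\text{ and }b^*=(0,b,a);\\
&\text{on level $k$, for $1\leq k\leq n$,}&&\text{all triples $(k,u,v)$
with $u\equiv_{n-k}v$;}\\
&\text{on level $n+1$,}&&\text{all pairs $(n+1,u)$.}
\end{align*}
For $w=(k,u,v)$ or $w=(n+1,u)$ put $\pi(w)=u$. The relation $R$ holds in
$W$ in the following cases only:
\begin{align*}
&(k,u,v)\,R\,(k+1,u',v')&&\text{if $uRu'$ and $vRv'$;}\\
&w\,R\,(n+1,u')&&\text{if $w$ has level $n$ or $n+1$, and $\pi(w)Ru'$.}
\end{align*}
Each $w$ satisfies the same unary predicates as $\pi(w)$, except that $b^*$
satisfies the same ones as $a$.

\emph{The first and last implications.} We have:
\begin{enumerate}
\item[(i)] if $wRw'$, then $w'$ has positive level and $\pi(w)R\pi(w')$;
\item[(ii)] if $w\neq a^*$ and $\pi(w)Ru'$, then $wRw'$ for some $w'$ with
$\pi(w')=u'$.
\end{enumerate}
Here (i) holds by definition. In (ii), if $w$ has level at least $n$, take
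$w'=(n+1,u')$. Otherwise $w=(k,u,v)$ with $k<n$ and $v\leq_{n-k}u$; for
$w=b^*$ this is the hypothesis $a\leq_n b$. Lemma \ref{L:step} gives a
successor $v'$ of $v$ with $v'\equiv_{n-k-1}u'$, and we take
$w'=(k+1,u',v')$.

Let $A_M$ consist of the pairs $(w,\pi(w))$ and $(\pi(w),w)$, for all $w$
of positive level with $\pi(w)\in D(M)$. Define $A_N$ likewise. Both
relations satisfy \eqref{E:atom}, and they satisfy \eqref{E:back} by (i)
and (ii). Add $(a,a^*)$ to $A_M$ and $(b^*,b)$ to $A_N$. The new pairs
satisfy \eqref{E:atom}, since $a^*,b^*$ have the predicates of $a$ and
$a\leq_0b$. They satisfy \eqref{E:back} by (i) and by (ii), respectively.
So we have asimulations from $(M,a)$ to $(W,a^*)$ and from $(W,b^*)$ to
$(N,b)$, and invariance applies.

\emph{The middle implication.} To \emph{mirror} a triple $(k,u,v)$ is to
replace it by $(k,v,u)$. Mirroring is a level-preserving automorphism of
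the submodel formed by the triples. Indeed, the definition of $R$ on
triples is symmetric, $u\equiv_0v$ holds on the positive levels, and
$a^*,b^*$ have the same predicates.

A \emph{gap} of a tuple $\bar w$ of points of $W$ is a non-empty interval
$I\subseteq\{1,\ldots,n+1\}$ containing the level of no entry of $\bar w$.
Let $\bar w^I$ result from mirroring all entries whose level is below $I$.
Then $I$ is a gap of $\bar w^I$ too, and $(\bar w^I)^I=\bar w$. We claim
that, whenever $I$ is a gap of $\bar w$ with $2^m$ elements and
$r(\psi)\leq m$,
\begin{equation}\label{E:gap}
W\models\psi(\bar w)\ \Leftrightarrow\ W\models\psi(\bar w^I).
\end{equation}
We use induction on $\psi$, treating $\forall$ as $\neg\exists\neg$. Let
$\psi$ be atomic. If its arguments all lie below $I$, use the automorphism.
If they all lie above $I$, they do not move. If there is one on each side,
their levels differ by at least $2$, so they are neither equal nor related
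by $R$, before or after mirroring. The Boolean steps are immediate.

Let $\psi=\exists y\chi$, so that $m\geq1$, and suppose
$W\models\chi(\bar w,z)$. One of the two halves of $I$, say $J$, misses the
level of $z$. Then $J$ is a gap of $(\bar w,z)$ with $2^{m-1}$ elements.
Also $\bar w^J=\bar w^I$, since no entry of $\bar w$ has its level in $I$.
By the induction hypothesis $W\models\chi(\bar w^I,z^J)$, and so
$W\models\psi(\bar w^I)$. For the converse, start from $\bar w^I$ instead
of $\bar w$.

Now $\{1,\ldots,n+1\}$ is a gap of $a^*$ with $2^q$ elements, and the
mirror image of $a^*$ is $b^*$. By \eqref{E:gap}, $a^*\models\varphi$ iff
$b^*\models\varphi$.
\end{proof}

\section{The main result}\label{S:Main}

Two routine lemmas complete the proof.

\begin{lemma}\label{L:sound}
If $A$ is an asimulation between models interpreting the letters of
$ST(i,x)$, $uAv$ and $u\Vdash i$, then $v\Vdash i$.
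\end{lemma}
\begin{proof}
We use induction on $i$. Atoms are covered by \eqref{E:atom}, and the cases
of $\bot,\wedge,\vee$ are immediate. Suppose that a successor $v'$ of $v$
forces $j$ but not $j'$, and take $u'$ as in \eqref{E:back}. By the
induction hypothesis, $v'Au'$ gives $u'\Vdash j$ and $u'Av'$ gives
$u'\nVdash j'$. Thus $v\nVdash j\to j'$ implies $u\nVdash j\to j'$.
\end{proof}

\begin{lemma}\label{L:normal}
Let $K$ be a class of $\Sigma_\varphi$-models and $n\in\mathbb N$. Suppose
that, for points $a,b$ of models in $K$, $a\leq_nb$ and $a\models\varphi$
imply $b\models\varphi$. Then $\varphi(x)$ is equivalent on $K$ to
$ST(i,x)$ for some $i$.
\end{lemma}
\begin{proof}
Let $i$ be the disjunction of the formulas $\bigwedge t_n(a)$, where $a$ is
a point of a model in $K$ and $a\models\varphi$. There are finitely many
such formulas, since $F_n$ is finite. A point $b$ forces $i$ iff $a\leq_nb$
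for some such $a$. On $K$ this implies $b\models\varphi$ by the hypothesis.
Conversely, if $b\models\varphi$, take $a=b$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5]{O12}}]\label{T:main}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\varphi(x)$ is invariant with respect to asimulations;
\item[(b)] $\varphi(x)$ is equivalent to $ST(i,x)$ for some intuitionistic
formula $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{T:bound} and Lemma \ref{L:normal} lead from (a) to (b). Lemma
\ref{L:sound} leads from (b) to (a), once any letters of $ST(i,x)$ missing
from the two models are interpreted as empty in both.
\end{proof}

The main theorem is now proved. The rest of this section deals with its two
variants in \cite{O12}.

A \emph{$k$-asimulation} from $(M,a)$ to $(N,b)$ relates non-empty
sequences of equal length, one from each model, in either order. It must
relate $(a)$ to $(b)$. Whenever it relates $(\bar u,u)$ to $(\bar v,v)$,
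condition \eqref{E:atom} must hold. If, moreover, these sequences have
length at most $k$ and $vRv'$, then $u$ must have a successor $u'$ such
that $(\bar u,u,u')$ and $(\bar v,v,v')$ are related in both directions.
Invariance is defined as before.

\begin{corollary}[{\cite[Theorem 2]{O12}}]
Conditions (a) and (b) hold iff $\varphi(x)$ is invariant with respect to
$k$-asimulations for some $k$.
\end{corollary}
\begin{proof}
An asimulation $A$ yields a $k$-asimulation: relate sequences of equal
length whose last terms are related by $A$. So invariance with respect to
$k$-asimulations implies (a). Conversely, suppose a $k$-asimulation relates
$(\bar u,u)$ to $(\bar v,v)$, both of length $m+1$. The induction of Lemma
\ref{L:sound} shows that $u\Vdash i$ implies $v\Vdash i$ provided
$m+r(ST(i,x))\leq k$. Indeed, in the case of an implication we have $m<k$,
so the sequences can be extended; then $m$ grows by one, while the depth
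drops by at least one. Hence (b) gives invariance for $k=r(ST(i,x))$.
\end{proof}

A model is \emph{intuitionistic} iff $R$ is reflexive and transitive and
every unary predicate true of a point is true of its successors. The model
$W$ is not of this kind, so the version for intuitionistic models needs an
argument of its own. We use a back-and-forth argument on trees, a standard
method for transitive frames (compare \cite{DO}). It is short here because
in an intuitionistic model
\begin{equation}\label{E:pers}
uRv\ \Rightarrow\ u\leq_kv\quad\text{for all $k$,}
\end{equation}
since atoms persist by definition and implications by transitivity. So
$t_k$ changes at most $|F_k|$ times along a path, which lets us copy paths
of any length.

\begin{lemma}\label{L:path}
In intuitionistic $\Sigma_\varphi$-models, let $u_0Ru_1R\ldots Ru_l$ and
$v_0\equiv_{k+|F_k|}u_0$. Then there is a path $v_0Rv_1R\ldots Rv_l$ with
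$v_m\equiv_ku_m$ for all $m\leq l$.
\end{lemma}
\begin{proof}
Put $h_m=|F_k\setminus t_k(u_m)|$. We choose the $v_m$ so that
$v_m\equiv_ku_m$ and $v_m\leq_{k+h_m}u_m$, as is the case for $m=0$. If
$u_{m+1}\equiv_ku_m$, take $v_{m+1}=v_m$; this works by reflexivity and
\eqref{E:pers}. Otherwise $h_{m+1}\leq h_m-1$ by \eqref{E:pers}. Lemma
\ref{L:step} then gives a successor $v_{m+1}$ of $v_m$ with
$v_{m+1}\equiv_{k+h_m-1}u_{m+1}$, which implies both requirements.
\end{proof}

\begin{theorem}[{\cite[Theorem 7]{O12}}]\label{T:int}
Theorem \ref{T:main} remains true when both the invariance in (a) and the
equivalence in (b) are restricted to intuitionistic models.
\end{theorem}
\begin{proof}
The passage from (b) to (a) is unchanged. Assume (a), and put $n_0=0$ and
$n_{m+1}=n_m+|F_{n_m}|$. Let $a,b$ be points of intuitionistic
$\Sigma_\varphi$-models $M,N$ with $a\leq_{n_q+1}b$ and $a\models\varphi$.
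By Lemma \ref{L:normal} it suffices to show $b\models\varphi$. Since $bRb$,
Lemma \ref{L:step} gives $c$ with $aRc$ and $c\equiv_{n_q}b$.

For $u\in\{c,b\}$, let the nodes of the tree $T_u$ be the sequences
$s=(u,e_1,u_1,\ldots,e_l,u_l)$ with $l\geq0$, $uRu_1R\ldots Ru_l$, and
arbitrary indices $e_1,\ldots,e_l\in\mathbb N$. Let $sRs'$ mean that $s$ is
an initial segment of $s'$, possibly equal to it. Give $s$ the predicates
of its last term $\pi(s)$. Then $T_u$ is intuitionistic, and $\pi$ maps the
successors of $s$ onto those of $\pi(s)$. So the pairs $(s,\pi(s))$ and
$(\pi(s),s)$ form a relation satisfying \eqref{E:atom} and \eqref{E:back}.
For $u=b$ it is an asimulation from $(T_b,(b))$ to $(N,b)$. For $u=c$ we
add the pair $(a,(c))$ and obtain an asimulation from $(M,a)$ to
$(T_c,(c))$, because $a\leq_0c$ and successors of $c$ are successors of
$a$. It remains to show that the roots $(c)$ and $(b)$ agree on $\varphi$.

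A \emph{subtree} is a finite non-empty set of nodes closed under
$R$-predecessors. An \emph{$m$-match} is an $R$-isomorphism $f$ from a
subtree $X$ of one of our trees onto a subtree $Y$ of the other, such that
$\pi(s)\equiv_{n_m}\pi(f(s))$ for all $s\in X$. Its inverse is again an
$m$-match, and $(c)\mapsto(b)$ is a $q$-match.

Every $(m+1)$-match $f:X\to Y$ extends to an $m$-match defined at any given
node $s$ of the tree containing $X$. To see this, let $s_0$ be the longest
initial segment of $s$ in $X$, and let $s_0,s_1,\ldots,s_l=s$ be the
consecutive nodes from $s_0$ to $s$. Lemma \ref{L:path} gives a path
$\pi(f(s_0))=v_0Rv_1R\ldots Rv_l$ with $v_g\equiv_{n_m}\pi(s_g)$ for all
$g$. Choose an index $e$ not used in $Y$, and for $1\leq g\leq l$ send
$s_g$ to $f(s_0)$ followed by $e,v_1,\ldots,e,v_g$. This attaches a new
branch of $l$ nodes at $s_0$ and another at $f(s_0)$, so the extended map
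is an $m$-match.

It follows by induction on $\psi$ that $\psi(\bar s)$ and $\psi(f(\bar s))$
have the same truth value whenever $f$ is an $m$-match defined on $\bar s$
and $r(\psi)\leq m$. The atomic and Boolean cases are immediate. For an
existential quantifier, extend $f$ or its inverse to an $(m-1)$-match
defined at the witness. Applying this to $\varphi$ and $(c)\mapsto(b)$
finishes the proof.
\end{proof}

\section{Conclusion and further research}\label{S:Con}

The proof of Theorem \ref{T:main} gives two things that the saturation
argument does not. First, the formula $i$ is a disjunction of conjunctions
of members of $F_{2^q-1}$. Its implications are therefore nested at most
$2^q-1$ deep, if $\top$ is counted as a constant. Second, $W$ is finite
when $M$ and $N$ are. So Theorem \ref{T:main} holds, with the same proof,
when (a) and (b) are both restricted to finite models.

Saturation retains the advantage of treating every first-order definable
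class of models in the same way, whereas Theorem \ref{T:int} required a
second construction here. That construction also gives a computable bound,
namely $n_q+1$, but the bound grows very fast and the trees are infinite.
It would be interesting to know whether a finite model in the style of $W$
can serve for intuitionistic models as well, and with what bound.

\end{document}
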